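\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QL}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}

\title[A short proof of the functorial relationships]{A short proof of the functorial relationships\\ between $QH^*(G/B)$ and $QH^*(G/P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in the Lie type, of C.~Li's theorem that $QH^*(G/P)$ embeds in the graded algebra attached to the Leung--Li filtration of $QH^*(G/B)$. The same argument constructs the filtration and decides when the embedding fills its graded direction. It works for every ordering of the simple roots of $P$.
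\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex simple Lie group, with a Borel subgroup $B$ and a proper parabolic subgroup $P\supset B$. Pullback along $G/B\to G/P$ preserves cup products, but not quantum products. The Gromov--Witten invariants of the two spaces are nevertheless related by a comparison formula, stated by Peterson \cite{Pe} and proved by Woodward \cite{Wo}. This formula provides a linear injection $\psi\colon QH^*(G/P)\to QH^*(G/B)$ of small quantum cohomology rings. Leung and Li \cite{LL} found a filtration $\F$ of the algebra $QH^*(G/B)$ and showed that $\psi$ is multiplicative up to lower terms when the Levi subgroup of $P$ has type $A$. They conjectured this for all $P$, and Li \cite{Li} proved their conjecture.

\bigskip
\noindent\textbf{Main Theorem} (Li)\textbf{.}
{\itshape Passing to leading terms turns $\psi$ into an injective morphism of algebras $QH^*(G/P)\to Gr^{\F}(QH^*(G/B))$.}
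\bigskip

Our purpose is to give a short proof of this theorem, in the precise form of Theorem \ref{main}. We assume no result of \cite{LL} or \cite{Li}, not even that $\F$ is compatible with the product. The accompanying statements of \cite[Theorem 1.1]{Li} follow as well.

\begin{thm}\label{story}
Let $B=P_0\subsetneq P_1\subsetneq\cdots\subsetneq P_r=P$ be any maximal chain of parabolic subgroups, and put $X_j=P_j/P_{j-1}$.
\begin{enumerate}
\item The chain defines a $\Z^{r+1}$-filtration $\F$ of the algebra $QH^*(G/B)$.
\item $QH^*(P/B)$ is canonically a quotient algebra of $QH^*(G/B)$.
\item $QH^*(G/P)$ is canonically a quotient of a subalgebra of $QH^*(G/B)$.
\item $QH^*(G/P)$ embeds in the part $Gr^{\F}_{(r+1)}$ of $Gr^{\F}(QH^*(G/B))$ that lies along the last coordinate axis. The embedding is onto exactly when $X_1,\dots,X_r$ are projective spaces. In all cases, after localization,
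\[
Gr^{\F}(QH^*(G/B))\cong QH^*(G/P)\otimes QH^*(X_r)\otimes\cdots\otimes QH^*(X_1).
\]
\end{enumerate}
\end{thm}

In \cite{LL,Li} the chain is selected from tables of Dynkin diagrams; here it is arbitrary. The last isomorphism differs in one factor from the one printed in \cite{Li}, for the reason given in Remark \ref{factor}.

\begin{example}\label{example}
Take $G=SL(3,\mathbb C)$ and let $P$ correspond to $\{\alpha_1\}$, so that $G/P=\mathbb P^2$ and $QH^*(G/P)=\Q[h,q]/(h^3-q)$. The map $\psi$ sends $h,h^2,q,q^2$ to $\sigma^{s_2},\sigma^{s_1s_2},q_2\sigma^{s_1},q_1q_2^2$. One has
\[
\psi(h)\star\psi(h)=\psi(h^2)+q_2,\qquad
\psi(q)\star\psi(q)=\psi(q^2)+q_2^2\sigma^{s_2s_1}.
\]
The main terms have gradings $(0,2)$ and $(0,6)$. The error terms have gradings $(-1,3)$ and $(-1,7)$, so they disappear in the graded algebra.
\end{example}

The example shows the two things to be proved. In a product of Schubert classes from $G/P$, every term that the comparison formula does not account for must have lower grading. Moreover, the lifts of the quantum parameters must multiply like monomials, although they involve Schubert classes.

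The only previous proof that we know is the one in \cite{Li}; see also the survey \cite[\S3.2]{LLs}. It starts from the filtration theorem of \cite{LL}, which needs a long case analysis, and from the theorem for Levi subgroups of type $A$. It then goes through the remaining Dynkin diagrams, evaluating Gromov--Witten invariants by the ``quantum to classical'' reductions of \cite{LLc}.

We replace all of this by two observations. Label $q_\lambda\sigma^w$ by the element $wt_\lambda$ of the affine Weyl group, and split its grading into integers $k_\beta$, one for each positive root $\beta$. First, multiplication by a Schubert class from $G/P$ cannot increase \emph{any single} $k_\beta$ with $\beta$ a positive root of the Levi subgroup. The image of $\psi$ is cut out by the vanishing of these $k_\beta$, so all other terms have lower grading. Second, the leading part of the quantum Chevalley formula for a divisor of the fibre $P/B$ sees only these $k_\beta$. It is therefore invariant under left multiplication by the labels of the image of $\psi$. This forces the lifted quantum parameters to multiply by the group law.

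Several ingredients come from earlier work. The induction by positivity in \S\ref{ss:ineq} is the method of \cite{LL}. Up to conventions, the $k_\beta$ are Shi's alcove coordinates \cite{Sh}, and also Schremmer's length functional \cite{Sc}. Their zero set consists of Peterson's coset representatives \cite[\S10]{LS}, so Proposition \ref{lifts} is known; a related argument, credited there to a referee, proves \cite[Proposition 3.1]{Li}. The product rule for the lifted parameters is a form of the Seidel product formula \cite{CMP} for $P/B$, and Postnikov \cite{Po} obtained such rules in type $A$ from a symmetry of the Chevalley formula. Finally, Lam and Shimozono \cite{LS} realize $QH^*(G/P)$, after localization, as a quotient of the homology of the affine Grassmannian. According to \cite[\S1]{LL}, Peterson had claimed in that setting a decomposition analogous to our \eqref{twostep}. We use neither the Seidel formula nor the affine Grassmannian.

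Section 2 lists the facts that we quote and states the theorem precisely. Section 3 proves it; the Main Theorem is complete at the end of \S\ref{ss:base}. Section 4 derives the rest of Theorem \ref{story} and specializes to the chains used in \cite{Li}.

\section{Main results}

\subsection{Notations}\label{ss:not}
To allow induction on Levi subgroups, we let $G$ be simply connected and semisimple, and we say so when it has to be simple.

Write $R\supset R^+\supset\Delta=\{\alpha_1,\dots,\alpha_n\}$ for the roots, the positive roots and the simple roots. Let $\omega_i$ be the fundamental weights, $2\rho$ the sum of the positive roots, and $Q^\vee$ the coroot lattice. The Weyl group $W$ has reflections $s_\gamma$, simple reflections $s_i=s_{\alpha_i}$, and length $\ell(w)=|\Inv(w)|$, where $\Inv(w)=\{\beta\in R^+\mid w\beta<0\}$.

The corresponding objects for the Levi subgroup of $P$ are $R_P$, $R_P^+$, $\Delta_P$, $Q_P^\vee$ and $W_P$. Thus $P/B$ is the complete flag variety with root system $R_P$. Let $w_P$ be the longest element of $W_P$, and let $W^P=\{v\in W\mid vR_P^+\subset R^+\}$ be the set of minimal representatives of $W/W_P$. The group $W_P$ permutes $R^+\setminus R_P^+$ and acts trivially on $Q^\vee/Q_P^\vee$. For $\lambda\in Q^\vee$ we put $\lambda_P=\lambda+Q_P^\vee$. An element of $Q^\vee$ or $Q^\vee/Q_P^\vee$ is \emph{effective} if it is a sum of simple coroots, or of their classes.

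The ring $QH^*(G/P)$ is a commutative, associative, graded $\Q$-algebra deforming $H^*(G/P;\Q)$; see \cite{FP,FW}. It has the basis $q_{\lambda_P}\sigma^v$, with $v\in W^P$ and $\lambda_P$ effective, and
\[
\sigma^u\star_P\sigma^v=\sum_{w,\lambda_P}N_{u,v}^{w,\lambda_P}q_{\lambda_P}\sigma^w,
\qquad
\deg(q_{\lambda_P}\sigma^v)=\ell(v)+\sum_{\beta\in R^+\setminus R_P^+}\langle\beta,\lambda\rangle .
\]
The structure constants are nonnegative, and every basis element other than $1$ has positive degree. We write $\QL(G/P)$ for the ring obtained by inverting the quantum variables; in its basis $\lambda_P$ is unrestricted. For complete flag varieties we write $\star$, $q_\lambda$ and $q_i=q_{\alpha_i^\vee}$.

The classes $\sigma^{s_i}$ generate $H^*(G/B;\Q)$ \cite{Bo}. By induction on the degree, the $\sigma^{s_i}$ and $q_i$ generate $QH^*(G/B)$. Hence the $\sigma^{s_i}$ and the $q_\lambda$ with $\lambda\in Q^\vee$ generate $\QL(G/B)$.

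We quote two further results on quantum cohomology. Both are also inputs of \cite{LL,Li}.

\begin{prop}[Quantum Chevalley formula \cite{FW}]\label{chev}
For $w\in W$,
\[
\sigma^{s_i}\star\sigma^w=\sum_\gamma\langle\omega_i,\gamma^\vee\rangle\sigma^{ws_\gamma}
+\sum_\gamma\langle\omega_i,\gamma^\vee\rangle q_{\gamma^\vee}\sigma^{ws_\gamma}.
\]
Here $\gamma\in R^+$ is subject to $\ell(ws_\gamma)=\ell(w)+1$ in the first sum, and to $\ell(ws_\gamma)=\ell(w)+1-\langle2\rho,\gamma^\vee\rangle$ in the second.
\end{prop}

\begin{prop}[Comparison formula {\cite[Lemma 1, Theorem 2]{Wo}}]\label{PW}
Each class $\lambda_P$ has a unique representative $\lambda_B\in Q^\vee$ with $\langle\beta,\lambda_B\rangle\in\{0,-1\}$ for all $\beta\in R_P^+$. It is effective if $\lambda_P$ is. Define $P'$ by $\Delta_{P'}=\{\alpha\in\Delta_P\mid\langle\alpha,\lambda_B\rangle=0\}$. Then
\[
N_{u,v}^{w,\lambda_P}=N_{u,v}^{ww_Pw_{P'},\lambda_B}\qquad(u,v,w\in W^P).
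\]
\end{prop}

Accordingly, we define the injective linear map
\[
\psi\colon\QL(G/P)\to\QL(G/B),\qquad q_{\lambda_P}\sigma^w\mapsto q_{\lambda_B}\sigma^{ww_Pw_{P'}}.
\]
It carries $QH^*(G/P)$ into $QH^*(G/B)$.

\subsection{Main results}
Number the simple roots in any way such that $\Delta_P=\{\alpha_1,\dots,\alpha_r\}$. For $0\le j\le r$ let $P_j$ correspond to $\{\alpha_1,\dots,\alpha_j\}$. Put $P_{r+1}=G$ and $X_j=P_j/P_{j-1}$, and let $\e_1,\dots,\e_{r+1}$ be the standard basis of $\Z^{r+1}$.

\begin{defn}[{\cite[Definition 2.7]{Li}}]
The grading of a basis element of $\QL(G/B)$ is
\[
gr(q_\lambda\sigma^w)=\sum_{j=1}^{r+1}\Big(\big|\Inv(w)\cap(R_{P_j}^+\setminus R_{P_{j-1}}^+)\big|
+\sum_{\beta\in R_{P_j}^+\setminus R_{P_{j-1}}^+}\langle\beta,\lambda\rangle\Big)\e_j .
\]
\end{defn}

Order $\Z^{r+1}$ lexicographically. Let $F_{\mathbf a}\subset QH^*(G/B)$ be the span of the basis elements of grading at most $\mathbf a$, and put $\F=\{F_{\mathbf a}\}$ and $Gr^\F_{\mathbf a}=F_{\mathbf a}/\sum_{\mathbf b<\mathbf a}F_{\mathbf b}$. Set
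\[
Gr^\F(QH^*(G/B))=\bigoplus_{\mathbf a\in\Z^{r+1}}Gr^\F_{\mathbf a},
\qquad
Gr^\F_{(r+1)}=\bigoplus_{m\in\Z}Gr^\F_{m\e_{r+1}} .
\]
The classes $\overline{q_\lambda\sigma^w}$ of the basis elements form a basis of $Gr^\F(QH^*(G/B))$. We define $Gr^\F$ of a localization of $QH^*(G/B)$ in the same way.

\begin{thm}\label{main}
For every ordering of $\Delta_P$ the following hold.
\begin{enumerate}
\item $F_{\mathbf a}\star F_{\mathbf b}\subset F_{\mathbf a+\mathbf b}$ for all $\mathbf a,\mathbf b\in\Z^{r+1}$.
\item The rule $q_{\lambda_P}\sigma^w\mapsto\overline{\psi(q_{\lambda_P}\sigma^w)}$ defines an injective morphism of graded algebras $\Psi_{r+1}\colon QH^*(G/P)\to Gr^\F_{(r+1)}$.
\item Suppose that $G$ is simple and $P\ne G$. Then $\Psi_{r+1}$ is an isomorphism if and only if $X_1,\dots,X_r$ are all projective spaces.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.4]{Li}; Corollary \ref{list} puts (3) in the form stated there.

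\section{Proof of Theorem \ref{main}}

Let $W_\af=W\ltimes Q^\vee$, with the product $wt_\lambda\cdot ut_\mu=wu\,t_{u^{-1}\lambda+\mu}$, and let $W_{P,\af}=W_P\ltimes Q_P^\vee$. For $x=wt_\lambda$ put $\sigma^x=q_\lambda\sigma^w$. The bases of $\QL(G/B)$ and $\QL(P/B)$ are then indexed by $W_\af$ and $W_{P,\af}$. Let
\[
\iota\colon\QL(P/B)\to\QL(G/B),\qquad\sigma^y\mapsto\sigma^y,
\]
be the resulting linear inclusion.

For a root $\beta$, let $\chi(\beta)$ be $1$ if $\beta<0$ and $0$ if $\beta>0$. Define
\[
k_\beta(wt_\lambda)=\langle\beta,\lambda\rangle+\chi(w\beta)-\chi(\beta),
\qquad
d_P(x)=\sum_{\beta\in R_P^+}k_\beta(x).
\]
Then $k_{-\beta}=-k_\beta$ and $d_G(x)=\deg\sigma^x$. The definitions also give
\begin{align}
k_\beta(xy)&=k_{u\beta}(x)+k_\beta(y)&&(y=ut_\mu),\label{cocycle}\\
gr(\sigma^x)&=\textstyle\sum_{j=1}^{r+1}\big(d_{P_j}(x)-d_{P_{j-1}}(x)\big)\e_j,\label{grd}\\
(d_G-d_P)(vut_\lambda)&=\deg(q_{\lambda_P}\sigma^v)&&(v\in W^P,\ u\in W_P).\label{last}
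\end{align}
For \eqref{last}, note that $u$ permutes $R^+\setminus R_P^+$, and that this set contains $\Inv(v)$. Finally, put
\[
W^P_\af=\{x\in W_\af\mid k_\beta(x)=0\text{ for all }\beta\in R_P\}.
\]
By \eqref{cocycle},
\begin{equation}\label{invariance}
k_\beta(xy)=k_\beta(y)\qquad(x\in W^P_\af,\ \ y\in W_P\ltimes Q^\vee,\ \ \beta\in R_P).
\end{equation}

The theorem rests on three propositions. They hold for every parabolic subgroup $P\supset B$ and involve no ordering of $\Delta_P$.

\begin{prop}\label{lifts}
For $v\in W^P$ and $\lambda\in Q^\vee$, the coset $vt_\lambda W_{P,\af}$ contains exactly one element $x$ of $W^P_\af$, and $\psi(q_{\lambda_P}\sigma^v)=\sigma^x$.
\end{prop}

\begin{prop}\label{ineq}
Suppose that $\sigma^z$ occurs in $\sigma^x\star\sigma^y$, where $x,y,z\in W_\af$.
\begin{enumerate}
\item We have $d_P(z)\le d_P(x)+d_P(y)$.
\item If $x\in W^P$, then $k_\beta(z)\le k_\beta(y)$ for every $\beta\in R_P^+$.
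\end{enumerate}
\end{prop}

Let $\sigma^x\circ\sigma^y$ be the sum of those terms of $\sigma^x\star\sigma^y$ for which equality holds in (1). This is the product of the graded algebra attached to the filtration by $d_P$. Hence $\circ$ is a commutative and associative product on the vector space $\QL(G/B)$. By \eqref{cocycle}, $\sigma^x\circ q_\mu=\sigma^{xt_\mu}$.

\begin{prop}\label{morph}
Give $\QL(G/B)$ the product $\circ$.
\begin{enumerate}
\item The map $\iota$ is a morphism of algebras, and
\[
\sigma^x\circ\sigma^y=\sigma^{xy}\qquad(x\in W^P_\af,\ \ y\in W_P\ltimes Q^\vee).
\]
\item The map $\psi$ is a morphism of algebras.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
Part (1) follows from \eqref{grd} and Proposition \ref{ineq}(1), applied to each $P_j$.

By Proposition \ref{lifts}, \eqref{grd} and \eqref{last}, the map $\psi$ sends distinct basis elements of degree $m$ to distinct basis elements of grading $m\e_{r+1}$. So $\Psi_{r+1}$ is well defined, graded and injective. Let $a,b$ be basis elements of $QH^*(G/P)$, and put $m=\deg a+\deg b$. The product $\Psi_{r+1}(a)\Psi_{r+1}(b)$ is given by the terms of $\psi(a)\star\psi(b)$ of grading $m\e_{r+1}$. These have $d_P=0$, so they are the terms of that grading in $\psi(a)\circ\psi(b)=\psi(a\star_Pb)$. But every term of $\psi(a\star_Pb)$ has that grading. Hence $\Psi_{r+1}(a)\Psi_{r+1}(b)=\Psi_{r+1}(a\star_Pb)$.
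\end{proof}

\subsection{Proof of Proposition \ref{lifts}}
The coset consists of the elements $x=vut_\mu$ with $u\in W_P$ and $\mu\in\lambda+Q_P^\vee$. For $\beta\in R_P^+$ we have $k_\beta(x)=\langle\beta,\mu\rangle+\chi(u\beta)$. These numbers all vanish if and only if $\mu=\lambda_B$ and
\[
\Inv(u)=\{\beta\in R_P^+\mid\langle\beta,\lambda_B\rangle=-1\}.
\]
The set on the right is $R_P^+\setminus R_{P'}^+=\Inv(w_Pw_{P'})$. So the second condition says that $u=w_Pw_{P'}$.\qed

\subsection{Proof of Proposition \ref{ineq}}\label{ss:ineq}
For $y=wt_\lambda$ and $\gamma\in R^+$, put
\begin{equation}\label{step}
y_\gamma=y\,s_\gamma\,t_{k_\gamma(y)\gamma^\vee}=ws_\gamma\,t_{\lambda+\chi(w\gamma)\gamma^\vee}.
\end{equation}
Since $\ell(ws_\gamma)<\ell(w)$ exactly when $w\gamma<0$, the two sums of Proposition \ref{chev} merge into one:
\begin{equation}\label{chev2}
\sigma^{s_i}\star\sigma^y=\sum_{\substack{\gamma\in R^+\\ d_G(y_\gamma)=d_G(y)+1}}\langle\omega_i,\gamma^\vee\rangle\,\sigma^{y_\gamma}.
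\end{equation}

\begin{lemma}\label{key}
Let $y\in W_\af$ and $\gamma\in R^+$.
\begin{enumerate}
\item If $\gamma\in R_P$, then $d_P(y_\gamma)-d_P(y)=d_G(y_\gamma)-d_G(y)$.
\item If $\gamma\notin R_P$ and $d_G(y_\gamma)=d_G(y)+1$, then $k_\beta(y_\gamma)\le k_\beta(y)$ for all $\beta\in R_P^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=wt_\lambda$. For $\beta\in R$ put $c_\beta=\langle\beta,\gamma^\vee\rangle$ and
\[
\delta_\beta=k_\beta(y_\gamma)-k_\beta(y)=c_\beta\,\chi(w\gamma)+\chi(ws_\gamma\beta)-\chi(w\beta).
\]
Then $\delta_\gamma=1$ and $\delta_{s_\gamma\beta}=-\delta_\beta$. In particular, the $\delta_\beta$ sum to zero over any $s_\gamma$-stable set of roots. If $\gamma\in R_P$, then $R^+\setminus R_P^+$ is such a set, and (1) follows.

We claim that $c_\beta>0$ implies $\delta_\beta\ge0$. If $w\gamma<0$, then $\delta_\beta\ge c_\beta-1\ge0$. If $w\gamma>0$, then $ws_\gamma\beta=w\beta-c_\beta w\gamma$ is negative whenever $w\beta$ is, and again $\delta_\beta\ge0$. Replacing $\beta$ by $s_\gamma\beta$, we see that $c_\beta<0$ implies $\delta_\beta\le0$. Clearly $c_\beta=0$ implies $\delta_\beta=0$.

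Now assume the hypotheses of (2). The set $R^+\setminus\Inv(s_\gamma)$ is $s_\gamma$-stable, so
\[
1=\sum_{\beta\in R^+}\delta_\beta=\sum_{\beta\in\Inv(s_\gamma)}\delta_\beta .
\]
Each $\beta\in\Inv(s_\gamma)$ has $c_\beta>0$, hence $\delta_\beta\ge0$. As $\delta_\gamma=1$, we get $\delta_\beta=0$ on $\Inv(s_\gamma)\setminus\{\gamma\}$.

Let $\beta\in R_P^+$. If $c_\beta\le0$, then $\delta_\beta\le0$. If $c_\beta>0$, then $s_\gamma\beta=\beta-c_\beta\gamma$ has a negative coefficient at some simple root outside $\Delta_P$. Thus $\beta\in\Inv(s_\gamma)\setminus\{\gamma\}$, and $\delta_\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
Replacing $(wt_\lambda,y)$ by $(w,yt_\lambda)$ changes neither the product nor the sum of the values of $d_P$. So we may take $x=w\in W$. Note that $d_P(w)=|\Inv(w)\cap R_P^+|$, which vanishes exactly when $w\in W^P$.

Suppose first that $w=s_i$, so that $z=y_\gamma$ is a term of \eqref{chev2}. If $\alpha_i\in\Delta_P$, then Lemma \ref{key} gives $d_P(z)\le d_P(y)+1$, which is (1), and (2) does not apply. If $\alpha_i\notin\Delta_P$, then $\langle\omega_i,\gamma^\vee\rangle\ne0$ forces $\gamma\notin R_P$. Lemma \ref{key}(2) then gives (2), and summing over $\beta$ gives (1).

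In general we use induction on $\ell(w)$, the case $w=1$ being trivial. Write $w=s_\alpha w'$ with $\alpha\in\Delta$ and $\ell(w')=\ell(w)-1$. Put $\gamma=(w')^{-1}\alpha\in R^+$. Then $w=w's_\gamma$ and $\Inv(w)=\Inv(w')\sqcup\{\gamma\}$. Choose $\alpha_i$ in the support of $\gamma$, taking it outside $\Delta_P$ if $\gamma\notin R_P$. Then $\sigma^w$ occurs in $\sigma^{s_i}\star\sigma^{w'}$, and
\[
d_P(w)=d_P(s_i)+d_P(w').
\]
In particular, $w\in W^P$ implies $s_i,w'\in W^P$. Since the structure constants are nonnegative, $\sigma^z$ occurs in $\sigma^{s_i}\star\sigma^{w'}\star\sigma^y$. Hence it occurs in $\sigma^{s_i}\star\sigma^{z'}$ for some $\sigma^{z'}$ occurring in $\sigma^{w'}\star\sigma^y$. Combining the inequalities for these two products proves both (1) and (2).
\end{proof}

\subsection{Proof of Proposition \ref{morph} (1)}
Let $\alpha_i\in\Delta_P$, so that $d_P(s_i)=1$. By \eqref{chev2} and Lemma \ref{key}, for every $z\in W_\af$,
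\begin{equation}\label{chev3}
\sigma^{s_i}\circ\sigma^z=\sum_{\substack{\gamma\in R_P^+\\ d_P(z_\gamma)=d_P(z)+1}}\langle\omega_i,\gamma^\vee\rangle\,\sigma^{z_\gamma}.
\end{equation}
When $z\in W_{P,\af}$, the right side is also the Chevalley formula \eqref{chev2} of $P/B$.

For $x\in W^P_\af$, define a linear map $L_x\colon\QL(P/B)\to\QL(G/B)$ by $L_x(\sigma^y)=\sigma^{xy}$. Thus $L_1=\iota$. Let $K$ be the space of those $a\in\QL(P/B)$ such that
\begin{equation}\label{linear}
L_x(a\star b)=\iota(a)\circ L_x(b)\qquad\text{for all }x\in W^P_\af\text{ and }b\in\QL(P/B).
\end{equation}
It contains $q_\mu$ for all $\mu\in Q_P^\vee$. It is closed under products, since for $a,a'\in K$,
\[
L_x(a\star a'\star b)=\iota(a)\circ\iota(a')\circ L_x(b)=\iota(a\star a')\circ L_x(b),
\]
where the last step is \eqref{linear} with $x=1$.

It also contains $\sigma^{s_i}$ for all $\alpha_i\in\Delta_P$. Indeed, for $y\in W_{P,\af}$ and $\gamma\in R_P^+$, equations \eqref{invariance} and \eqref{step} give
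\[
(xy)_\gamma=x\,y_\gamma,\qquad d_P(xy)=d_P(y),\qquad d_P(x\,y_\gamma)=d_P(y_\gamma).
\]
So $L_x$ carries the right side of \eqref{chev3} for $z=y$ to the right side for $z=xy$. That is, $L_x(\sigma^{s_i}\star\sigma^y)=\sigma^{s_i}\circ\sigma^{xy}$.

These elements generate $\QL(P/B)$, so $K=\QL(P/B)$. The case $x=1$ of \eqref{linear} says that $\iota$ is a morphism. The case $b=1$ gives $\sigma^x\circ\sigma^u=\sigma^{xu}$ for $u\in W_P$. Multiplying by $q_\mu$, we obtain $\sigma^x\circ\sigma^{ut_\mu}=\sigma^{xut_\mu}$ for every $\mu\in Q^\vee$.\qed

\subsection{Proof of Proposition \ref{morph} (2)}\label{ss:base}
Let $u,v\in W^P$, and let $\sigma^z$ occur in $\sigma^u\star\sigma^v$. Proposition \ref{ineq}(2) gives $k_\beta(z)\le k_\beta(v)=0$ for all $\beta\in R_P^+$. Hence $d_P(z)=0$ if and only if $z\in W^P_\af$. By Proposition \ref{lifts}, $\sigma^u\circ\sigma^v$ therefore consists of exactly those terms of $\sigma^u\star\sigma^v$ that lie in the image of $\psi$. The comparison formula now reads
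\begin{equation}\label{classes}
\psi(\sigma^u)\circ\psi(\sigma^v)=\psi(\sigma^u\star_P\sigma^v).
\end{equation}

Next write $\psi(q_{\lambda_P}\sigma^v)=\sigma^x$ and $\psi(q_{\mu_P})=\sigma^y$. Both $x$ and $y$ lie in $W^P_\af$, and $y\in W_P\ltimes Q^\vee$. Part (1) gives $\sigma^x\circ\sigma^y=\sigma^{xy}$. The element $xy$ lies in $W^P_\af$ by \eqref{invariance}. It lies in $vt_{\lambda+\mu}W_{P,\af}$ because $W_P$ acts trivially on $Q^\vee/Q_P^\vee$. So $\sigma^{xy}=\psi(q_{\lambda_P+\mu_P}\sigma^v)$ by Proposition \ref{lifts}. By linearity,
\begin{equation}\label{params}
\psi(a)\circ\psi(q_{\mu_P})=\psi(q_{\mu_P}a)\qquad(a\in\QL(G/P)).
\end{equation}
From \eqref{classes} and \eqref{params} we conclude that
\begin{align*}
\psi(q_{\lambda_P}\sigma^u)\circ\psi(q_{\mu_P}\sigma^v)
&=\psi(\sigma^u)\circ\psi(\sigma^v)\circ\psi(q_{\lambda_P})\circ\psi(q_{\mu_P})\\
&=\psi(q_{\lambda_P+\mu_P}\,\sigma^u\star_P\sigma^v).
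\end{align*}
This proves the proposition, and with it the Main Theorem.\qed

\subsection{Proof of Theorem \ref{main} (3)}
We first iterate Proposition \ref{morph}. Recall that $X_{r+1}=G/P$.

\begin{cor}\label{tensor}
There is a canonical isomorphism of algebras
\[
\QL(X_{r+1})\otimes\QL(X_r)\otimes\cdots\otimes\QL(X_1)\overset{\simeq}{\longrightarrow}Gr^\F(\QL(G/B))
\]
which is a bijection on bases. It sends a basis element $b_{r+1}\otimes\cdots\otimes b_1$ to one of grading $\sum_j\deg(b_j)\e_j$, and it sends $b_{r+1}\otimes1\otimes\cdots\otimes1$ to $\overline{\psi(b_{r+1})}$.
\end{cor}

\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$. By Proposition \ref{lifts}, each element of $W_\af$ is uniquely a product $xy$ with $x\in W^P_\af$ and $y\in W_{P,\af}$. By Proposition \ref{morph}, the map
\begin{equation}\label{twostep}
\QL(G/P)\otimes\QL(P/B)\longrightarrow(\QL(G/B),\circ),\qquad a\otimes b\mapsto\psi(a)\circ\iota(b),
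\end{equation}
is therefore an isomorphism of algebras and a bijection on bases. If $\psi(a)=\sigma^x$, it sends $a\otimes\sigma^y$ to $\sigma^{xy}$.

The last coordinate of $gr(\sigma^{xy})$ is $\deg a$, by \eqref{last}. By \eqref{invariance}, the first $r$ coordinates form the grading of $\sigma^y\in\QL(P/B)$ for the fibration $P/B\to P/P_{r-1}$. Keeping only the terms of top grading in all products, we get
\[
\QL(G/P)\otimes Gr^\F(\QL(P/B))\cong Gr^\F(\QL(G/B)).
\]
Now apply induction on $r$ to $P/B\to P/P_{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
For $j\le r$, the variety $X_j$ has Picard rank one, and the degree $c_j$ of its quantum variable is its Fano index. By the theorem of Kobayashi and Ochiai \cite{KO}, the index of a Fano manifold exceeds its dimension if and only if the manifold is a projective space. The basis elements of $\QL(X_j)$ have degrees $mc_j+\ell(v)$. Here $m\in\Z$ is arbitrary, and $\ell(v)$ takes exactly the values $0,1,\dots,\dim X_j$. Hence $1$ is the only basis element of degree zero if and only if $c_j>\dim X_j$, that is, if and only if $X_j$ is a projective space.

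Suppose that $X_1,\dots,X_r$ are projective spaces, and let $\overline{q_\lambda\sigma^w}\in Gr^\F_{(r+1)}$. Under Corollary \ref{tensor}, its factors $b_1,\dots,b_r$ have degree zero, so they equal $1$. Thus $q_\lambda\sigma^w=\psi(b_{r+1})$. Since $\lambda$ is effective, so is $\lambda_P$, and $b_{r+1}\in QH^*(G/P)$. Hence $\Psi_{r+1}$ is onto.

Suppose instead that some $X_j$ with $j\le r$ is not a projective space. Take a basis element $b_j\ne1$ of degree zero, and take all other factors equal to $1$. Corollary \ref{tensor} gives an element $z\notin W^P_\af$ with $gr(\sigma^z)=\mathbf0$. It remains to clear denominators. Put
\[
\nu=\sum_{\beta\in R^+\setminus R_P^+}\beta^\vee .
\]
As $G$ is simple and $P\ne G$, the highest root contributes to this sum, so every simple coroot has a positive coefficient in $\nu$. Thus $z'=zt_{N\nu}$ satisfies $\sigma^{z'}\in QH^*(G/B)$ for large $N$. As $\nu$ is $W_P$-invariant, $k_\beta(z')=k_\beta(z)$ for all $\beta\in R_P$. Therefore $\overline{\sigma^{z'}}\in Gr^\F_{(r+1)}$, while $z'\notin W^P_\af$. By Proposition \ref{lifts}, $\overline{\sigma^{z'}}$ is not in the image of $\Psi_{r+1}$.
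\end{proof}

\section{Conclusions}

Theorem \ref{main} and the next theorem together make up Theorem \ref{story}. Following \cite[\S4]{Li}, let $\mathcal I\subset QH^*(G/B)$ be the span of the basis elements whose grading has a positive last coordinate, and put
\[
\mathcal J=F_{-\e_{r+1}},\qquad\mathcal A=\psi(QH^*(G/P))\oplus\mathcal J .
\]

\begin{thm}\label{rest}
For every ordering of $\Delta_P$ the following hold.
\begin{enumerate}
\item $\mathcal I$ is an ideal, and $\iota$ induces an algebra isomorphism $QH^*(P/B)\cong QH^*(G/B)/\mathcal I$.
\item $\mathcal A$ is a subalgebra with ideal $\mathcal J$, and $\psi$ induces an algebra isomorphism $QH^*(G/P)\cong\mathcal A/\mathcal J$.
\item As $\Z^{r+1}$-graded algebras,
\[
Gr^\F\big(QH^*(G/B)[q_1^{-1},\dots,q_r^{-1}]\big)\cong QH^*(G/P)\otimes\QL(X_r)\otimes\cdots\otimes\QL(X_1).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $f=d_G-d_P$ be the last coordinate of the grading. By \eqref{last}, $f\ge0$ on the basis of $QH^*(G/B)$, with equality exactly on the basis of $\iota(QH^*(P/B))$.

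(1) If $\sigma^z$ occurs in $\sigma^x\star\sigma^y$, then $f(z)\ge f(x)+f(y)$ by Proposition \ref{ineq}(1), with equality exactly for the terms of $\sigma^x\circ\sigma^y$. Hence $\mathcal I$ is an ideal complementary to $\iota(QH^*(P/B))$. Modulo $\mathcal I$ we have $\iota(a)\star\iota(b)\equiv\iota(a)\circ\iota(b)=\iota(a\star b)$.

(2) Since $f\ge0$, the space $\mathcal J$ is spanned by the basis elements for which $(d_{P_1},\dots,d_{P_r})$ is lexicographically negative. This vector vanishes on the basis of $\psi(QH^*(G/P))$. Proposition \ref{ineq}(1) therefore gives $\mathcal A\star\mathcal J\subset\mathcal J$. It also shows that each term of $\psi(a)\star\psi(b)-\psi(a)\circ\psi(b)$ has $d_{P_j}\le0$ for all $j\le r$ and $d_{P_r}<0$. So $\psi(a)\star\psi(b)\equiv\psi(a\star_Pb)$ modulo $\mathcal J$.

(3) A basis element $q_\lambda\sigma^w$ lies in $QH^*(G/B)[q_1^{-1},\dots,q_r^{-1}]$ if and only if $\lambda_P$ is effective. In Corollary \ref{tensor} this is the condition $b_{r+1}\in QH^*(G/P)$.
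\end{proof}

\begin{remark}\label{factor}
In \cite[Theorems 1.1(4) and 4.6(4)]{Li}, the isomorphism in (3) is written with $Gr^\F_{(r+1)}$ in place of $QH^*(G/P)$. The two statements agree when $\Psi_{r+1}$ is onto. Otherwise that factor has to be read as the image of $\Psi_{r+1}$. Indeed, the graded pieces in (3) are finite-dimensional, and replacing $QH^*(G/P)$ by a strictly larger graded algebra would increase some of their dimensions.
\end{remark}

We end with the orderings of \cite[Table 1 and \S4]{Li}. In these, the connected components of $\Delta_P$ are listed one after another, and a component of type $A$ is listed from one end to the other. At most one component has another type. It comes last, and its roots other than $\alpha_r$ form a diagram of type $A$, again listed from one end.

\begin{cor}\label{list}
Let $G$ be simple and $P\ne G$. For such an ordering, $\Psi_{r+1}$ is an isomorphism if and only if all components of $\Delta_P$ have type $A$, except possibly one of type $B_2$ in which $\alpha_r$ is short.
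\end{cor}

\begin{proof}
Every $X_j$ with $j\le r$ is a projective space, except possibly $X_r$ when the last component is not of type $A$. If that component has type $B_m$ or $C_m$ ($m\ge2$, with $\alpha_r$ short or long respectively), $D_m$ ($m\ge4$), $E_6$ or $E_7$, then $(\dim X_r,c_r)$ is respectively
\[
\big(\tfrac{m(m+1)}2,\,2m\big),\quad
\big(\tfrac{m(m+1)}2,\,m+1\big),\quad
\big(\tfrac{m(m-1)}2,\,2m-2\big),\quad
(21,11),\quad(42,14).
\]
The index exceeds the dimension only for $B_2$. Now apply Theorem \ref{main}(3).
\end{proof}

\end{document}
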